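\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conj}[1]{\overline{#1}}
\DeclareMathOperator{\inte}{int}

\title{Extremal gravitational point lenses of every type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational function $R$ of degree $n$ is extremal if $R(z)-\conj z$ has the largest possible number $5n-5$ of zeros. Up to deformation, extremal functions are classified by the triangulations of the sphere with $n+1$ vertices. A gravitational lens corresponds to a function with positive residues, a condition that the dynamical methods behind this classification do not preserve. We prove that every triangulation is realized by a lens with $n$ positive point masses. Hence every extremal rational function can be deformed through extremal functions into a point lens, and there are $(256/27)^{n+o(n)}$ inequivalent extremal lenses. For each type, the arrival times of the $3n-3$ saddle images can be prescribed arbitrarily, up to a common constant.
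\end{abstract}

\section{Introduction}

Let $R$ be a rational function of degree $n\ge2$. Khavinson and Neumann~\cite{KN} proved that the rational harmonic function $R(z)-\conj z$ has at most $5n-5$ zeros; see~\cite{LRZ} for a recent extension to polyanalytic polynomials. Following S\`ete, Luce and Liesen~\cite{SLL}, we call $R$ \emph{extremal} if it attains this bound.

The interest in extremal functions comes from astrophysics. A \emph{point lens} is a function
\begin{equation}\label{eq:lens}
R(z)=\sum_{j=1}^n\frac{m_j}{z-z_j},\qquad m_j>0,
\end{equation}
with distinct $z_j$. It describes masses $m_j$ at the positions $z_j$, and the zeros of $R(z)-\conj z$ are the images of a light source at the origin. They are also the critical points of the \emph{time delay}
\begin{equation}\label{eq:Q}
Q(z)=|z|^2-\sum_{j=1}^n m_j\log|z-z_j|^2,
\end{equation}
whose value at an image is its arrival time in suitable units.

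Rhie~\cite{Rhie} found an extremal point lens for every $n$ by putting a small mass at the center of a regular polygon of masses. S\`ete, Luce and Liesen showed that the mechanism behind her example needs no symmetry, and they obtained further extremal functions and lenses by adding poles~\cite{SLL,SLL2}. These constructions are perturbative. They leave open what the extremal lenses look like in general.

For arbitrary complex residues, complex dynamics gives an answer. Lee and Makarov~\cite{LM,LM2} constructed rational harmonic functions with many zeros from quadrature domains. Geyer and Hlushchanka~\cite{GH} and Lodge, Luo and Mukherjee~\cite{LLM} classified the critically fixed anti-rational maps. Their theorem implies that the deformation classes of extremal functions of degree $n$ correspond to the triangulations of the sphere with $n+1$ vertices. However, these methods rest on quasiconformal surgery or on Thurston's theorem, and they give no control of the arguments of the residues. Applications of critically fixed maps are studied in McKay's thesis~\cite{McK}. As far as we know, it has remained open which classes contain a lens.

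Our main result, Theorem~\ref{thm:main}, is that \emph{every class contains a point lens}. The lens we find resembles a circle packing. All its saddle images lie on one level curve of $Q$. This curve bounds $n+1$ regions, one around each mass and one around $\infty$, which touch according to the given triangulation.

The proof starts from an actual circle packing in the unit disk. As Lee and Makarov observed~\cite{LM}, its interstices form the support of an equilibrium measure, or \emph{droplet}, in a field of the form~\eqref{eq:Q}. We shrink the droplet to nothing, while moving the masses so that all saddles stay on a common level. A degree argument shows that this can be done to the end. The dynamics of the Schwarz reflection shows that no saddle degenerates and that the type does not change on the way. Counting critical points of Schwarz reflections is an idea from~\cite{LM}, and hyperbolic geometry was used to control singular boundaries in~\cite{RM}. Topological proofs of packing theorems for non-round shapes appear in Schramm's work~\cite{Sch}.

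Section~\ref{sec:back} collects the known results that we use. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:concl} lists what remains open.

\section{Mathematical background}\label{sec:back}

Throughout, $n\ge3$. A \emph{triangulation} is a simple graph on the sphere all of whose faces are triangles, taken up to orientation-preserving homeomorphisms. A triangulation $T$ with $n+1$ vertices is $3$-connected and has $3n-3$ edges and $2n-2$ faces. We write $T^*$ for its dual graph.

\subsection{Extremal functions and triangulations}

The zeros of $R(z)-\conj z$ are the finite fixed points of the anti-rational map $f=\conj R$. If $R$ is extremal, then $f(\infty)\ne\infty$ and $f$ has no indifferent fixed point~\cite{LSL}. By the argument principle, $f$ then has $2n-2$ attracting and $3n-3$ repelling fixed points. For a point lens these are the minima and the saddles of $Q$.

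Let $\mathcal H_n$ be the open set of anti-rational maps of degree $n$ with $2n-2$ attracting fixed points. By Fatou's theorem, each immediate basin of such a map contains one simple critical point, and there are no other critical points. Thus $R$ is extremal if and only if $\conj R\in\mathcal H_n$ and $R(\infty)\neq\infty$. The last condition removes a complex hypersurface. So the components of the set $\mathcal E_n$ of extremal functions of degree $n$ correspond to those of $\mathcal H_n$.

Suppose that all critical points of $f\in\mathcal H_n$ are fixed. Each immediate basin then contains three fixed internal rays. These rays land in pairs, and the pairs are the edges of the \emph{Tischler graph} of $f$.

\begin{thm}\label{thm:class}
Every component of $\mathcal H_n$ contains a critically fixed map, which is unique up to M\"obius conjugacy. Taking the dual of the Tischler graph gives a bijection from these conjugacy classes to the triangulations with $n+1$ vertices.
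\end{thm}

The first statement is the existence and uniqueness of the center of a hyperbolic component; see~\cite{Mil2,LLM}. The second is the case of simple critical points in \cite[Theorem~A]{GH} and \cite[Theorem~1.1]{LLM}. We write $\mathcal E_T$ for the component of $\mathcal E_n$ that belongs to $T$.

\subsection{Droplets}

Let $a=(m_j,z_j)_{j=1}^n$ be as in~\eqref{eq:lens}, with $t:=1-\sum m_j\ge0$. For $t>0$, the equilibrium measure of mass $t$ in the field $Q$ is $1/\pi$ times the area measure on its compact support $K$; see~\cite{ST,HM}. For $t=0$ we put $K=\emptyset$. There is a constant $\ell$ such that
\begin{equation}\label{eq:V}
V(z)=V_a(z):=Q(z)-\ell-\frac1\pi\int_K\log|z-\zeta|^2\,dA(\zeta)
\end{equation}
has minimum $0$ and vanishes on $K$. These conditions characterize the equilibrium measure among compactly supported measures of mass $t$ and finite energy. Away from the masses, $\Delta V=4$ outside $K$ and $\Delta V\le4$ everywhere. At infinity, $V=|z|^2-\log|z|^2+O(1)$.

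Put $z_0=\infty$, $B_0=\{|z|>1\}\cup\{\infty\}$, and $B_j=\{|z-z_j|^2<m_j\}$ for $j\ge1$. Let $v_j$ vanish outside $B_j$, and on $B_j$ let
\[
v_0=|z|^2-1-\log|z|^2,\qquad
v_j=|z-z_j|^2-m_j-m_j\log\frac{|z-z_j|^2}{m_j}.
\]
Then $v_j>0$ on $B_j$, $v_j$ is $C^1$ across $\partial B_j$, and $\Delta v_j=4$ on $B_j\setminus\{z_j\}$. The difference $V-v_j$ is superharmonic on $B_j$ and nonnegative on $\partial B_j$. Therefore
\begin{equation}\label{eq:lower}
V\ge v_j\qquad(0\le j\le n).
\end{equation}
In particular $K$ lies in the closed unit disk. Weak compactness and the characterization above now show that $V_a$ depends continuously on $a$, locally in $C^1$ away from the masses.

If $V(z)>0$ and the disk $\{|y-z|\le\rho\}$ contains no mass, then $V\ge\rho^2$ somewhere on this disk. This follows from the maximum principle for $V(y)-|y-z|^2$ on $\{V>0\}$. We use it in the following form.
\begin{equation}\label{eq:stable}
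\parbox{.85\textwidth}{If $V_a$ vanishes near a compact set, then so does $V_{a'}$ for all $a'$ close to $a$.}
\end{equation}

The \emph{Schwarz reflection} is the map
\[
\sigma(z)=z-\frac{\partial V}{\partial\conj z}(z).
\]
It is a continuous self-map of $\Ch$, and it depends continuously on $a$ in the uniform spherical metric. It is the identity on $K$ and anti-meromorphic on $\Omega=\Ch\setminus K$. Its poles are the $z_j$, $j\ge1$, and $\sigma(\infty)=0$. For $t=0$ it equals $\conj R$. Its fixed points in $\Omega$ are the critical points of $V$ there. The Hessian of $V$ has the eigenvalues $2\pm2|\sigma'|$, where $\sigma'=\partial\sigma/\partial\conj z$.

Suppose that $\Omega$ is connected and $K\neq\emptyset$. Then $\Omega$ is a quadrature domain, and we use the following facts from~\cite{AS,Gu,Sa,LM}. The set $K$ has finitely many components, say $c$. Its boundary is analytic except for finitely many cusps and double points. Each component of $K$ is a tree of closed Jordan domains attached at double points. The Schottky double $X$ of $\Omega$ has genus $c-1$. It consists of $\Omega$, its image under an anti-conformal involution $\iota$, and $c$ circles fixed by $\iota$. There is a meromorphic function $p$ on $X$ with
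\[
p=\mathrm{id},\qquad p\circ\iota=\sigma\qquad\text{on }\Omega .
\]
It has degree $n+1$. Its critical points are the cusps, which are simple, and the mirror images of the critical points of $\sigma$. The Riemann--Hurwitz formula gives, with multiplicities,
\begin{equation}\label{eq:RH}
\#\{\text{critical points of }\sigma\text{ in }\Omega\}+\#\{\text{cusps}\}=2n+2c-2.
\end{equation}
This also holds for $K=\emptyset$ and $c=0$.

\subsection{Circle packings}

By the Koebe--Andreev--Thurston theorem~\cite{St}, every triangulation is the contact graph of a packing of round disks in $\Ch$. The abstract graph determines the packing up to M\"obius transformations and reflections.

We also need Cauchy's lemma~\cite{AZ}. Suppose that the edges of a simple plane graph carry real numbers, not all zero. Then there is a vertex on a nonzero edge around which the nonzero numbers change sign at most twice.

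\section{Realizing triangulations by point masses}\label{sec:main}

\begin{thm}\label{thm:main}
Let $n\ge3$, and let $T$ be a triangulation with vertices $0,1,\dots,n$. There is a point lens $R$ with $n$ masses that has the following properties.
\begin{enumerate}
\item[(i)] $R$ is extremal and belongs to $\mathcal E_T$.
\item[(ii)] The time delay $Q$ has the same value $\tau$ at all $3n-3$ saddles.
\item[(iii)] The set $\{Q>\tau\}$ has $n+1$ components $D_j\ni z_j$, where $z_0=\infty$. The closures of $D_j$ and $D_k$ meet if and only if $jk$ is an edge of $T$. In that case they meet in exactly one point, which is a saddle.
\end{enumerate}
\end{thm}

\begin{rem}
The vertex $0$, which represents infinity, can be any vertex of $T$. The theorem does not assert that the lens is unique, nor that the point lenses in $\mathcal E_T$ form a connected set.
\end{rem}

Call two extremal functions \emph{equivalent} if they lie in the same component of $\mathcal E_n$. Theorems~\ref{thm:class} and~\ref{thm:main} give the following.

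\begin{cor}\label{cor:class}
Every extremal rational function of degree $n\ge3$ is equivalent to a point lens. The equivalence classes of extremal lenses with $n$ masses correspond bijectively to the triangulations with $n+1$ vertices.
\end{cor}

The proof of Theorem~\ref{thm:main} also yields the next statement.

\begin{cor}\label{cor:times}
Assign a real number $\tau_e$ to each edge $e$ of $T$. Then $\mathcal E_T$ contains a point lens whose saddles arrive at the times $\tau_e$, up to a common additive constant.
\end{cor}

We fix $T$ for the rest of this section. Put $\omega=e^{2\pi i/3}$. After renumbering the vertices $1,\dots,n$, there is a circle packing $B_0^*,\dots,B_n^*$ that realizes $T$ with its orientation, such that $B_0^*=B_0$ and $B_j^*$ touches the unit circle at $\omega^j$ for $j=1,2,3$. The abstract graph and this normalization determine the packing.

Let $\mathcal P$ be the set of data $a$ with $t\ge0$ and $z_j\in\omega^j(0,\infty)$ for $j=1,2,3$. It is a manifold of dimension $3n-3$ with boundary $\{t=0\}$. Let $a^*\in\mathcal P$ be the point with $B_j=B_j^*$ for all $j$.

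\begin{defn}
A pair $(a,\lambda)\in\mathcal P\times(0,\infty)$ is a \emph{pattern} if $z_0,\dots,z_n$ lie in different components $D_0,\dots,D_n$ of $\{V_a>\lambda\}$, and $\conj D_j\cap\conj D_k\ne\emptyset$ for every edge $jk$ of $T$. A common point of two of these closures is a \emph{contact point}.
\end{defn}

By the maximum principle, every component of $\{V>\lambda\}$ contains some $z_j$, and $\{V\ge\lambda\}$ is the closure of $\{V>\lambda\}$. Our goal is to find a pattern with $t=0$ that lies in the right class.

\subsection{Compactness}

\begin{lem}\label{lem:sandwich}
If $\lambda>0$ and the $z_j$ lie in different components $D_j$ of $\{V>\lambda\}$, then $\{v_j>\lambda\}\subset D_j\subset B_j$.
\end{lem}

\begin{proof}
The first inclusion follows from~\eqref{eq:lower}. The function $V-\lambda-v_j$ has a removable singularity at $z_j$. It is subharmonic on $D_j$ and nonpositive on $\partial D_j$. Hence $v_j\ge V-\lambda>0$ on $D_j$.
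\end{proof}

The next lemma replaces the fact that three disjoint round disks cannot touch at one point.

\begin{lem}\label{lem:two}
Let $\Delta W=4$ near $q$ and $W(q)=\lambda$. There are arbitrarily small rectangles $\Pi$ centered at $q$ with the following property. If $\widetilde W$ is $C^2$-close to $W$ near $\partial\Pi$ and $\widetilde\lambda$ is close to $\lambda$, then $\partial\Pi\cap\{\widetilde W>\widetilde\lambda\}$ has at most two components.

If it has two, then $\nabla W(q)=0$, and the components contain two opposite sides of $\Pi$. Moreover $W>\lambda$ on these sides and, except at $q$, on the segment that joins their midpoints.
\end{lem}

\begin{proof}
If $\nabla W(q)\ne0$, a small square with a side parallel to the gradient gives one component. Otherwise rotate the coordinates so that $W_{xx}(q)>0$. Choose the width of $\Pi$ small, and then the height so small that $W>\lambda$ on the vertical sides. On the horizontal sides $\widetilde W$ is convex, which gives the claim.
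\end{proof}

Thus a contact point of a pattern is a critical point of $V$. It lies in exactly two of the sets $\conj D_j$ and is accessible from both.

\begin{lem}\label{lem:compact}
Every sequence of patterns has a subsequence that converges in $\mathcal P\times[0,\infty)$. The limit is either a pattern or $(a^*,0)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sandwich}, the disks $\conj B_1,\dots,\conj B_n$ have a connected union. Their radii are at most $1$, and three of their centers lie on the rays $\omega^j(0,\infty)$. So they all lie in a fixed disk $\{|z|<C\}$.

The constant $\ell$ in~\eqref{eq:V} is bounded, because $\min V=0$ and the minimum is attained in the closed unit disk. The set $\conj D_0$ meets the circle $|z|=2C$, on which $V$ is bounded. Hence $\lambda$ is bounded.

Pass to a subsequence along which $m_j$, $z_j$, $\ell$ and $\lambda$ converge, and the indicator functions of $K$ converge weakly. Write $\lambda\to\lambda^\infty$. Away from the limits of the $z_j$, the functions $V$ converge locally uniformly to a function $V^\infty$.

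Call a vertex $j\geq1$ \emph{small} if $m_j\to0$, and call all other vertices \emph{large}. Away from the limits of the large $z_j$, the function $V^\infty$ is continuous, and $\Delta V^\infty=4$ where $V^\infty>0$. If $j$ is large, then $D_j$ contains a fixed neighborhood of $\lim z_j$, by Lemma~\ref{lem:sandwich}. So no other $z_k$ has the same limit.

Suppose that there are small vertices, and let $A$ be a component of the subgraph that they span. The disks $B_j$, $j\in A$, shrink to a single point $q$. Every vertex $k\notin A$ adjacent to $A$ is large, and $D_k$ accumulates at $q$. We claim that there are at most two such vertices.
\begin{itemize}
\item If $\lambda^\infty=0$, the limits of the large disks $B_k$ are pairwise disjoint by Lemma~\ref{lem:sandwich}. At most two of their closures contain $q$.
\item If $\lambda^\infty>0$ and $V^\infty(q)\ne\lambda^\infty$, a small circle around $q$ eventually meets at most one $D_k$.
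\item If $V^\infty(q)=\lambda^\infty>0$, apply Lemma~\ref{lem:two} to $V^\infty$. The convergence near $\partial\Pi$ is in $C^2$, since $V-V^\infty$ is harmonic there.
\end{itemize}
As $T$ is $3$-connected, $A$ and its neighbors make up all of $T$. So there are at most two large vertices. One of them is $0$, and hence two of the vertices $1,2,3$ belong to $A$. Then $q$ lies on two of the closed rays, so $q=0$. But $\conj B_j$ meets $\conj B_0$ for $j=1,2,3$, which gives $|q|\ge1$. This contradiction shows that all vertices are large.

For $j=1,2,3$ we have $|z_j|\ge1-\sqrt{m_j}$, and the right side is now bounded away from $0$. So the limit of $a$ lies in $\mathcal P$. If $\lambda^\infty=0$, the limiting disks form a normalized packing for $T$, and the limit is $(a^*,0)$.

Let $\lambda^\infty>0$. The limit points $z_j$ lie in different components $D_j^\infty$ of $\{V^\infty>\lambda^\infty\}$, since a connecting path would persist. Let $q$ be a limit of contact points for the edge $jk$. Eventually $D_j$ and $D_k$ contain the two opposite sides of the rectangle in Lemma~\ref{lem:two}. These sides then lie in $D_j^\infty$ and $D_k^\infty$. So $q$ is in the closure of both, and the limit is a pattern.
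\end{proof}

\subsection{The dynamics of a pattern}

For a pattern, the \emph{attractors} are the components of $K$ and the attracting fixed points of $\sigma$ in $\Omega$. The basin of a component of $K$ consists of the points whose orbits land in it. The \emph{immediate basin} of an attractor is the component of its basin that contains it.

\begin{prop}\label{prop:dyn}
Every pattern has the following properties.
\begin{enumerate}
\item[(i)] There are exactly $2n-2$ attractors. The components of $K$ are analytic Jordan domains, and no fixed point in $\Omega$ is indifferent.
\item[(ii)] The immediate basin of a component of $K$ contains three critical points of $\sigma$, and that of an attracting fixed point contains one. There are no other critical points.
\item[(iii)] Each edge $e$ of $T$ has exactly one contact point $s_e$, and there are no other contact points. Each $s_e$ is a nondegenerate saddle of $V$.
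\end{enumerate}
\end{prop}

\begin{proof}
Every component of $\Omega$ contains some $z_j$, by the maximum principle, and $\bigcup\conj D_j$ is connected. So $\Omega$ is connected. Let $K$ have $c$ components, $d$ double points and $u$ cusps. Let $b$ be the number of non-repelling fixed points in $\Omega$.

\emph{Step 1: there are finitely many fixed points in $\Omega$.}
For $K=\emptyset$ this follows from $\deg R\ge2$. Otherwise consider the holomorphic map $(p,\conj{p\circ\iota})\colon X\to\Ch\times\Ch$. The point $(\infty,\conj z_1)$ has the single preimage $\iota(z_1)$, where $p$ has a simple pole. So the map is injective outside a finite set. It takes the same value at $y$ and $\iota(y)$ whenever $y\in\Omega$ is fixed.

\emph{Step 2: a lower bound for $c+b$.}
Join each $z_j$ inside $D_j$ to all its contact points, by arcs that meet only at $z_j$. This gives a connected plane graph without loops that contains $T$, and $V\ge\lambda$ on it. Its number $\varphi$ of faces is at least $2n-2$, with equality only if the graph is $T$.

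Each face $F$ contains a point with $V<\lambda$. Otherwise all points of $F\cap\{V=\lambda\}$ would be fixed, so this set would be finite. Then $F\cap\{V>\lambda\}$ would be connected, although two different $z_j$ lie on $\partial F$.

So $V$ has a minimum inside $F$. Hence $F$ contains a component of $K$ or a local minimum of $V$ in $\Omega$. Such a minimum is a non-repelling fixed point. Therefore
\begin{equation}\label{eq:low}
2n-2\le\varphi\le c+b.
\end{equation}

\emph{Step 3: critical points that land in $K$.}
Let $\Theta$ be one of the $c+d$ components of $\inte K$, and suppose that $\partial\Theta$ has $k$ singular points. Let $\Theta^0$ be $\conj\Theta$ without these points. The points whose orbits land in $\Theta^0$ form an open set. Let $O$ be the component of this set that contains $\Theta^0$. We claim that $O$ contains at least $3-k$ critical points of $\sigma$.

The preimage under $p$ of the whole open set is $\iota$-invariant. So $\widetilde O=p^{-1}(O)\cap\iota(p^{-1}(O))$ is a union of components of $p^{-1}(O)$, and $p\colon\widetilde O\to O$ is proper.

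For $y\in O$, let $e(y)$ be the product of the local degrees of $\sigma$ along the orbit of $y$ before it first lands in $\Theta^0$. For $x\in\Theta^0$, let $\nu(x)$ be the least common multiple of $e(y)$ over all $y\in O$ that land at $x$. For these $y$ put $\nu(y)=\nu(x)/e(y)$. Then
\[
\nu(\sigma(y))=\nu(y)\deg_y\sigma\qquad(y\in O\cap\Omega).
\]
Give $\widetilde O$ the $\iota$-invariant weight that equals $\nu\circ p$ on the closure of $\Omega$ in $X$. With these weights, $p\colon\widetilde O\to O$ is a covering of orbifolds. The orbifolds are hyperbolic, because $O$ omits the contact points. So $p$ is a local isometry and $\iota$ is an isometry.

Consequently the local reflections in the regular arcs of $\partial\Theta$ are isometries. The double of $\Theta^0$ therefore carries a conformal orbifold metric of curvature $-1$. This double is a sphere with $k$ punctures, and its orbifold Euler characteristic must be negative:
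\[
2-k-\sum_{x\in\Theta^0}2\Bigl(1-\frac1{\nu(x)}\Bigr)<0.
\]
(Points $x\in\partial\Theta$ occur only once in the double, which only strengthens this inequality.) The term $2(1-1/\nu(x))$ is at most the number of critical points in $O$ that land at $x$. Indeed, if there is just one and it is simple, then $\nu(x)=2$. This proves the claim.

Summing over $\Theta$, we find at least $3(c+d)-2d-u$ critical points whose orbits land in $K$.

\emph{Step 4: critical points whose orbits stay in $\Omega$.}
We use Fatou's argument; see~\cite[\S\S8, 10]{Mil}. Let $\psi$ be the inverse of a Koenigs coordinate for $\sigma^2$ on a small disk. Alternatively, let $\psi$ be the inverse of an attracting Fatou coordinate on a sector $\{|\arg(w-w_0)|<\pi/4\}$. Assume that $\psi$ takes its values in $\Omega$.

The map $\sigma\colon\sigma^{-1}(\Omega)\to\Omega$ is proper. If no critical orbit entered the image of $\psi$, we could extend $\psi$ to $\C$ by lifting under the iterates of $\sigma^2$. The extension would omit all contact points except possibly one, which contradicts Picard's theorem.

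So an attracting fixed point has a critical point in its immediate basin; this is trivial if it is superattracting. At an indifferent fixed point, $\sigma^2$ is tangent to the identity. It is not the identity, since $\sigma$ would then fix an arc. Hence an indifferent fixed point also attracts a critical orbit.

An indifferent local minimum of $V$ attracts two critical orbits. To see this, choose a holomorphic coordinate in which $\sigma(z)=\conj z+\alpha\conj z^{k+1}+\cdots$ with real $\alpha\ne0$. An isolated minimum has index $+1$, which forces $k$ to be even and $\alpha<0$. Then both real directions are attracting, and $\sigma$ preserves each of them.

Every cusp attracts a critical orbit as well. After translating and rotating the plane, choose a coordinate $\xi$ on $X$ in which $\iota(\xi)=\conj\xi$, $\Omega$ is the upper half plane, and $p=\xi^2+O(\xi^3)$. Let $\theta$ be the local involution with $p\circ\theta=p$ and $\theta'(0)=-1$. The map
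\[
h(\xi)=\theta(\iota(\xi))=-\conj\xi+\gamma\conj\xi^2+\cdots
\]
satisfies $p\circ h=\sigma\circ p$ on $\Omega$. By Step~1, $h^2$ is not the identity. Since $\theta$ conjugates $h^2$ to its inverse, $h^2$ has an odd number of attracting directions. If there are at least three, one of them lies in the open upper half plane.

If there is only one, then $h^2(\xi)=\xi+2i(\operatorname{Im}\gamma)\xi^2+\cdots$ with $\operatorname{Im}\gamma\neq0$. At the point $p(is)$, $s>0$, we have
\[
\frac{\partial V}{\partial\conj z}=p(is)-p(h(is))=2i\gamma s^3+O(s^4),
\]
and so
\[
\frac{d}{ds}V(p(is))=8(\operatorname{Im}\gamma)s^4+O(s^5).
\]
As $V\ge0$, we get $\operatorname{Im}\gamma>0$, and the attracting direction is $i$. In both cases the attracting direction and its image under $h$ point into $\Omega$, so Fatou's argument applies.

\emph{Step 5: the count.}
The critical points found in Steps 3 and 4 are distinct, since their orbits have different fates. Now~\eqref{eq:RH} gives
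\[
(3c+d-u)+(b+u)+u\le2n+2c-2,
\]
that is, $c+d+u+b\le2n-2$. Together with~\eqref{eq:low}, this shows that $d=u=0$ and that all our estimates are equalities.

In particular, the graph in Step~2 is $T$. Each non-repelling fixed point in $\Omega$ is a local minimum inside a face and attracts only one critical point, so it is attracting. The contact points are then repelling, so they are nondegenerate saddles.
\end{proof}

Let $(a_0,\lambda_0)$ be a pattern. Its saddles continue to nondegenerate saddles $s_e(a)$ of $V_a$ for nearby $a$. Define $\Phi$, with values in $\R^{3n-3}$, by
\begin{equation}\label{eq:Phi}
\Phi_e(a,\lambda)=V_a(s_e(a))-\lambda.
\end{equation}
Near $(a_0,\lambda_0)$, the patterns are exactly the zeros of $\Phi$. Indeed, outside small neighborhoods of the saddles, the sets $\conj D_j$ of $(a_0,\lambda_0)$ are a positive distance apart. Inside the neighborhood of $s_e$, the two adjacent regions merge, touch or separate according to whether $\Phi_e$ is positive, zero or negative.

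The contact points of a nearby pattern are the points $s_e(a)$. So the local definitions of $\Phi$ agree near any compact set of patterns, and they define one continuous map there.

\subsection{The type of a pattern}

We need an invariant that survives when a component of $K$ shrinks to a point. In this subsection $\sigma$ is either the Schwarz reflection of a pattern or a map in $\mathcal H_n$. In the second case we put $K=\emptyset$.

A \emph{trap} is a family $N$ of $2n-2$ disjoint closed Jordan domains $N_i$ with $\sigma(N_i)\subset\inte N_i$, whose interiors cover $K$ and all critical values. Let $N_i'$ be the component of $\sigma^{-1}(N_i)$ that contains $N_i$, and let $Y=\Ch\setminus\bigcup N_i$. Then $\sigma\colon\sigma^{-1}(\conj Y)\to\conj Y$ is a covering of degree $n$, and $\sigma^{-1}(\conj Y)\subset Y$. Its inverse branches uniformly contract the hyperbolic metric of a small neighborhood of $\conj Y$.

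\begin{lem}\label{lem:trap}
Traps exist, and any two lie in the interior of a third. Each $N_i$ contains one attractor and lies in its immediate basin. The family $N'$ is again a trap, and $\partial N_i'$ covers $\partial N_i$ twice. If $\widetilde N$ is a trap with $N_i\subset\inte\widetilde N_i$, then the preimage of $\widetilde N_i\setminus N_i$ in $\widetilde N_i'$ is $\widetilde N_i'\setminus N_i'$.
\end{lem}

\begin{proof}
Let $M$ be a closed Jordan domain around an attractor and inside its immediate basin. Assume that $\sigma(M)\subset\inte M$ and that no critical value lies on $\partial M$. Let $M'$ be the component of $\sigma^{-1}(M)$ that contains $M$, and suppose that it has $k$ boundary curves.

If the attractor is a point, then $M'$ contains at least $2k-2$ critical points, by the Riemann--Hurwitz formula. If it is a component of $K$, apply the formula to $p$ on the planar surface $(M\setminus\inte K)\cup\iota(M'\setminus\inte K)$. This surface has $k+1$ boundary curves, so $M'$ contains at least $2k$ critical points. In both cases Proposition~\ref{prop:dyn}(ii) gives $k=1$. If $M'$ contains all critical points of the immediate basin, the same formula shows that $\partial M'$ covers $\partial M$ twice.

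Start with a small $M$ whose boundary avoids the critical orbits, and iterate $M\mapsto M'$. The resulting Jordan domains exhaust the immediate basin, so they eventually form a trap.

Suppose that the orbit of $x$ never enters this trap. Join $\sigma^k(x)$ to any of its domains by a path of bounded length, and lift this path under $\sigma^k$. The lifts shrink to $x$. So $x$ is a limit of points from every basin.

Now let $N$ be an arbitrary trap. The basins have a dense union, so every $N_i$ contains an attractor, and by counting it contains exactly one. Then $\inte N_i$ meets no other basin, so it contains no point $x$ as above. Hence $N_i$ lies in the immediate basin, and therefore in the exhausting domains.

Finally, the annulus $\widetilde N_i\setminus N_i$ contains no critical value. Its preimage in $\widetilde N_i'$ is therefore a single annulus, adjacent to $\partial\widetilde N_i'$. This proves the last statement. Taking $\widetilde N$ large shows that $N_i'$ contains all critical points of its immediate basin.
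\end{proof}

Choose a point $\zeta_i$ in each attractor, and let $Z$ be the set of these points. A \emph{bridge} for $N$ is a simple arc in $Y$ with its ends on two different curves $\partial N_i$. Extended inside the trap, it defines an isotopy class of arcs relative to $Z$.

We call this class \emph{invariant} if one of the $n$ lifts of the bridge under $\sigma$ is a bridge for $N'$ in the same class. By isotopy lifting, this does not depend on the bridge chosen in the class. By Lemma~\ref{lem:trap}, it does not depend on the trap.

\begin{defn}
The map $\sigma$ has \emph{type} $T$ if an orientation-preserving homeomorphism of the sphere carries $T^*$ to a graph with vertex set $Z$ whose edges are all invariant.
\end{defn}

\begin{lem}\label{lem:type}
Having type $T$ is an open and closed condition, both on the set of patterns and on $\mathcal H_n$. If $R\in\mathcal E_n$ and $\conj R$ has type $T$, then $R\in\mathcal E_T$.
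\end{lem}

\begin{proof}
A trap $N$ for $\sigma$ is also a trap for every nearby map $\widetilde\sigma$. Indeed, the zeros of $V$ lie in attractors, so the new droplet lies in the interior of $N$. Critical points inside $N$ have their values in its interior. Those outside $N$ are close to critical points of $\sigma$.

Over $\conj Y$ the two coverings are uniformly close. So $\widetilde\sigma\circ g=\sigma$ on $\sigma^{-1}(\conj Y)$, for a homeomorphism $g$ of the sphere that is isotopic to the identity relative to $\bigcup N_i$. Thus $\sigma$ and $\widetilde\sigma$ have the same invariant classes. This proves the first statement.

For the second statement we may now assume that $f=\conj R$ is critically fixed. Let the $N_i$ be round disks in the B\"ottcher coordinates, and consider a bridge in an invariant class. Lift it to the universal cover of $\conj Y$, where it joins two boundary lines $L_1$ and $L_2$.

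The inverse branch of $f$ along the bridge lifts to a strict contraction $G$ of the universal cover. By invariance, we can choose $G$ so that each $G(L_k)$ is the equipotential parallel to $L_k$. On the angular coordinate of $L_k$, the map $G$ acts by $\vartheta\mapsto\mathrm{const}-\vartheta/2$, so it fixes one angle.

The radial segment at this angle from $L_k$ to $G(L_k)$, together with its images under the iterates of $G$, forms a lift of a fixed internal ray. Both rays end at the unique fixed point of $G$. So the invariant class contains an edge of the Tischler graph.

The $3n-3$ edges of $T^*$ lie in different classes, and the Tischler graph also has $3n-3$ edges. Hence the two graphs are isotopic.
\end{proof}

\subsection{Behavior near the circle packing}

Let $q_e$ be the tangency points of the packing $a^*$, and let $I_i$ be its open interstices. If the disks $B_j$ of any $a\in\mathcal P$ are pairwise disjoint, then their complement has area $\pi t$. By~\eqref{eq:lower} it contains $K$, so $V$ vanishes on it and $V=\sum v_j$.

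In particular, the Schwarz reflection $\sigma^*$ of $a^*$ is the identity on the interstices. On $B_j^*$ it is the reflection $\rho_j$ in $\partial B_j^*$.

\begin{lem}\label{lem:thin}
Every pattern with sufficiently small $\lambda$ has type $T$.
\end{lem}

\begin{proof}
As $\lambda\to0$, we have $a\to a^*$ by Lemma~\ref{lem:compact}, and $\sigma\to\sigma^*$ uniformly. Below, ``near'' means within an arbitrarily small fixed distance, once $\lambda$ is small enough. We use one consequence of Hurwitz's theorem. If $z$ is at a fixed positive distance from $\conj{B_j^*}$, then $z$ has exactly one preimage near $\rho_j(z)$, and this preimage is simple.

Fix $\zeta_i\in I_i$. By~\eqref{eq:stable}, $\zeta_i$ lies in a component $K_i$ of $K$. The set $K$ avoids the disks $B_j$ and the contact points $s_{jk}\in\conj B_j\cap\conj B_k$. So the $K_i$ are distinct, and $K_i$ lies near $\conj I_i$. These $2n-2$ sets are all the attractors.

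Since $p$ has degree $n+1$, each point of $\conj\Omega$ has $n$ preimages in $\Omega$, counted with multiplicity. The point is at a fixed positive distance from at least $n-1$ of the disks $B_j^*$. So $n-1$ of its preimages are simple, and then so is the last one. Thus all critical values lie in $\inte K$, and thin neighborhoods $N_i$ of the $K_i$ form a trap.

Let $C_i$ be the closed round disk that contains $I_i$ and has the three corners of $I_i$ on its boundary. It is invariant under the reflections in the three circles that bound $I_i$, and it misses the other $n-2$ closed disks $\conj{B_j^*}$. The set $(\sigma^*)^{-1}(\conj I_i)$ therefore consists of a part in $C_i$ and one piece in each of these $n-2$ disks.

It follows that the connected set $N_i'$ lies near $C_i$. A point of $\partial N_i$ has $n-2$ preimages away from $C_i$. By Lemma~\ref{lem:trap}, its other two preimages lie on $\partial N_i'$.

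Let $e=jk$ be the edge between the faces $i$ and $i'$. Choose a bridge from $N_i$ to $N_{i'}$ near $q_e$. It has one lift near $\rho_l(q_e)$ for each $l\ne j,k$, and its remaining lift lies near $q_e$. By the previous paragraph, this last lift is a bridge from $N_i'$ to $N_{i'}'$.

The disks $C_i$ and $C_{i'}$ are tangent at $q_e$. A small neighborhood of their union is a Jordan domain that contains no point of $Z$ except $\zeta_i$ and $\zeta_{i'}$. All simple arcs in this domain between these two points are isotopic relative to $Z$. The extended bridge and its extended lift are such arcs. So is the edge of $T^*$ drawn through $q_e$ in the interstices. Hence this edge is invariant.
\end{proof}

\begin{lem}\label{lem:degree}
For sufficiently small $\lambda$, the Brouwer degree of $\Phi(\cdot,\lambda)$ on a small neighborhood of the set of patterns of level $\lambda$ is $\pm1$.
\end{lem}

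\begin{proof}
\emph{Step 1: the overlaps are coordinates.}
For the edges of $T$ define
\[
\delta_{jk}=\sqrt{m_j}+\sqrt{m_k}-|z_j-z_k|\quad(j,k\ge1),\qquad
\delta_{0j}=\sqrt{m_j}+|z_j|-1.
\]
We show that the differential of $\delta=(\delta_e)$ at $a^*$ is invertible. This is the classical rigidity argument for packings; compare~\cite{CG}.

Let all $n+1$ circles vary freely, and suppose that $\sum\alpha_e\,d\delta_e=0$. At each circle this gives $\sum\alpha_e=0$ and $\sum\alpha_eu_e=0$. Here the sums run over the tangency points of the circle, and $u_e$ is the unit vector from its center towards $q_e$. So the $\alpha_e$ around a vertex are either all zero or change sign at least four times. By Cauchy's lemma they all vanish.

The kernel of $d\delta$ therefore has dimension $6$ and consists of the infinitesimal M\"obius motions. The normalization in $\mathcal P$ excludes these. We can thus choose a small neighborhood $U$ of $a^*$ in $\{t>0\}$ that $\delta$ maps homeomorphically onto a closed cube centered at $0$.

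\emph{Step 2: an extension of $\Phi$ to $U$.}
Choose small disjoint closed disks $\Pi_e$ centered at the points $q_e$. On $\partial\Pi_e$ choose points $b_e$ and $b_e'$ in the two adjacent interstices. In each interstice, join the three chosen points by a tripod. Shrink $U$ so that the following holds for $a\in U$ and $e=jk$.
\begin{itemize}
\item $V_a=0$ on the tripods. This is possible by~\eqref{eq:stable}.
\item $\Pi_e$ meets no disk $\conj B_l$ with $l\neq j,k$.
\item Each of $\conj B_j$ and $\conj B_k$ misses one of the two arcs of $\partial\Pi_e$ from $b_e$ to $b_e'$.
\end{itemize}
Call a path in $\Pi_e$ from $b_e$ to $b_e'$ a \emph{crossing}, and put
\[
\mu_e(a)=\inf_{\text{crossings }\Gamma}\ \max_\Gamma V_a .
\]
This is a continuous function on $U$. We use three topological facts.
\begin{enumerate}
\item[(a)] The tripods, together with one crossing for each edge, separate the points $z_j$ from each other.
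\item[(b)] A connected subset of $\conj B_j\cup\conj B_k$ that contains $z_j$ and $z_k$ meets every crossing of $\Pi_{jk}$. This follows from (a), if for the other edges at $j$ we take the boundary arcs that miss $\conj B_j$.
\item[(c)] Two disjoint compact sets, one in $\conj B_j$ and one in $\conj B_k$, are avoided by some crossing of $\Pi_{jk}$. Neither set separates $b_e$ from $b_e'$ in $\Pi_e$, so this is Janiszewski's theorem.
\end{enumerate}
Facts (b) and (c) remain true for slightly enlarged disks.

If $\mu_e(a)\le\lambda$ for all $e$, then by (a) the $z_j$ lie in different components of $\{V_a>\lambda\}$. Conversely, if they do, then Lemma~\ref{lem:sandwich} and (c), applied to levels above $\lambda$, give $\mu_e(a)\le\lambda$. In this situation (b) and (c) show that $\mu_{jk}(a)=\lambda$ exactly when $\conj D_j$ meets $\conj D_k$.

So the patterns with $a\in U$ are the solutions of $\mu_e(a)=\lambda$ for all $e$. Near a pattern, (b) and (c) at the level $V_a(s_e(a))$ give $\mu_e(a)=V_a(s_e(a))$. Thus $\mu-\lambda$ agrees with $\Phi$ near its zeros. By Lemma~\ref{lem:compact}, all patterns with small $\lambda$ have $a\in\inte U$.

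\emph{Step 3: comparison with $\delta$.}
It suffices to show that, for small $\lambda$, the linear homotopy from $\mu-\lambda$ to $\delta$ has no zero on $\partial U$. Suppose that it has zeros $a\in\partial U$ for a sequence $\lambda\to0$. At such a zero,
\[
\delta_e>0\ \Longrightarrow\ \mu_e\le\lambda,\qquad
\delta_e<0\ \Longrightarrow\ \mu_e\ge\lambda>0.
\]
Let $a^\infty\in\partial U$ be a limit point. If $\delta_e(a^\infty)>0$, then $\mu_e(a^\infty)>0$ by~\eqref{eq:lower} and (b). This contradicts the first implication.

So the disks of $a^\infty$ are pairwise disjoint, and $\delta_e(a^\infty)<0$ for some $e$. By (c), $V_{a^\infty}$ vanishes near a crossing of $\Pi_e$. By~\eqref{eq:stable}, $\mu_e=0$ near $a^\infty$. This contradicts the second implication.
\end{proof}

\subsection{Removing the droplet (Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:times})}

Fix $\lambda_0>0$ so small that Lemmas~\ref{lem:thin} and~\ref{lem:degree} apply, and so that the patterns of level $\lambda_0$ have $t>0$. Let $\Sigma$ be the set of patterns of type $T$ with $\lambda\ge\lambda_0$. By Lemmas~\ref{lem:compact} and~\ref{lem:type}, $\Sigma$ is compact, and it is open in the set of all patterns with $\lambda\ge\lambda_0$.

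Hence $\Sigma$ has a compact neighborhood $\mathcal N$ in $\mathcal P\times[\lambda_0,\infty)$ on which $\Phi$ is defined and vanishes only on $\Sigma$. We may assume that $t>0$ on the slice of $\mathcal N$ at $\lambda_0$. Choose $\varepsilon>0$ with $|\Phi|\ge\varepsilon$ on the relative boundary of $\mathcal N$.

Let $\eta\in\R^{3n-3}$ with $|\eta|<\varepsilon$. We claim that $\Phi=\eta$ has a solution in $\mathcal N$ with $t=0$. If not, the solutions form a compact subset of the part of the relative interior of $\mathcal N$ where $t>0$. By homotopy invariance, the degree of $\Phi(\cdot,\lambda)$ at $\eta$ on the slices of this open set does not depend on $\lambda$. It is $0$ for large $\lambda$, since the slices are then empty.

At $\lambda_0$ this degree equals the degree at $0$. All patterns of level $\lambda_0$ belong to $\Sigma$ by Lemma~\ref{lem:thin}, so the degree is $\pm1$ by Lemma~\ref{lem:degree}. This contradiction proves the claim.

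For $\eta=0$ we obtain a pattern of type $T$ with $t=0$. Then $V=Q-\min Q$ and $\sigma=\conj R$. By Proposition~\ref{prop:dyn}, $R$ is extremal and its $3n-3$ saddles are the contact points. By Lemma~\ref{lem:type}, $R\in\mathcal E_T$. This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:times}, take $\eta_e=\kappa\tau_e$ with $\kappa>0$. As $\kappa\to0$, the solutions with $t=0$ accumulate only on $\Sigma\cap\{t=0\}$. So for small $\kappa$ they are lenses in the open set $\mathcal E_T$, and their saddles arrive at the times $\kappa\tau_e+\mathrm{const}$. Now replace $(m_j,z_j)$ by $(m_j/\kappa,z_j/\sqrt\kappa)$. This keeps the lens in $\mathcal E_T$ and divides all differences of arrival times by $\kappa$. \qed

\section{Examples}\label{sec:ex}

\subsection{Three masses}

For $n=3$ the only triangulation is the tetrahedron. Put equal masses $m$ at the cube roots of unity, so that $R(z)=3mz^2/(z^3-1)$. Up to rotation by $\omega$, the nonzero images are the points $x>0$ with $x^3-1=3mx$ and the points $-x<0$ with $x^3+1=3mx$. There are ten images in all if $m>2^{-2/3}$.

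The saddles come from the positive root $x_1$ of the first equation and the smaller positive root $x_2$ of the second. Their arrival times are $x_k^2-2m\log(3mx_k)$. The first time minus the second is about $0.034$ for $m=1$ and about $-0.034$ for $m=1.02$. All six saddles arrive together at $m\approx1.010$.

\subsection{The number of classes}

By Corollary~\ref{cor:class} and the enumeration in~\cite{BM}, the extremal lenses fall into the following numbers of equivalence classes.
\[
\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&9\\\hline
\text{classes}&1&1&2&6&17&73&389
\end{array}
\]
For $n=6$, two of the classes are mirror images of each other. So there is an extremal lens with six masses that cannot be deformed into its mirror image without losing images.

Tutte~\cite{Tu} showed that the number of triangulations with $n+1$ vertices and a marked directed edge is
\[
\psi_n=\frac{2\,(4n-7)!}{(n-1)!\,(3n-4)!}.
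\]
The number of classes lies between $\psi_n/(6n-6)$ and $\psi_n$, so it is $(256/27)^{n+o(n)}$. In particular, the space of extremal point lenses has exponentially many connected components.

\section{Conclusions and Outlook}\label{sec:concl}

Positivity of the masses excludes no deformation class of extremal rational functions. Every triangulation of the sphere is the contact graph of the regions bounded by a level curve of an extremal lens, and this lens lies in the class that the triangulation labels.

Two questions remain. First, our equivalence allows the residues to be complex during a deformation. If they must stay positive, we obtain only a lower bound for the number of classes. It is natural to ask whether the classes then correspond to triangulations with a marked vertex, the one at infinity.

Second, the degree argument gives existence but not uniqueness. We do not know whether $T$ and the normalization in $\mathcal P$ determine the lens in Theorem~\ref{thm:main}. A positive answer would be the analogue of the rigidity of circle packings.

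\begin{thebibliography}{99}

\bibitem{AS} D.~Aharonov and H.~S. Shapiro, Domains on which analytic functions satisfy quadrature identities, \emph{J. Anal. Math.} 30 (1976).

\bibitem{AZ} M.~Aigner and G.~M. Ziegler, \emph{Proofs from THE BOOK}, Springer, chapter ``Cauchy's rigidity theorem''.

\bibitem{BM} G.~Brinkmann and B.~D. McKay, Fast generation of planar graphs, \emph{MATCH Commun. Math. Comput. Chem.} 58 (2007).

\bibitem{CG} R.~Connelly and S.~J. Gortler, Packing disks by flipping and flowing, \emph{Discrete Comput. Geom.} 66 (2021).

\bibitem{GH} L.~Geyer and M.~Hlushchanka, Classification of critically fixed anti-Thurston maps, arXiv:2006.10788.

\bibitem{Gu} B.~Gustafsson, Quadrature identities and the Schottky double, \emph{Acta Appl. Math.} 1 (1983).

\bibitem{HM} H.~Hedenmalm and N.~Makarov, Coulomb gas ensembles and Laplacian growth, \emph{Proc. Lond. Math. Soc.} 106 (2013).

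\bibitem{KN} D.~Khavinson and G.~Neumann, On the number of zeros of certain rational harmonic functions, \emph{Proc. Amer. Math. Soc.} 134 (2006).

\bibitem{LM} S.-Y. Lee and N.~Makarov, Topology of quadrature domains, \emph{J. Amer. Math. Soc.} 29 (2016).

\bibitem{LM2} S.-Y. Lee and N.~Makarov, Sharpness of connectivity bounds for quadrature domains, arXiv:1411.3415.

\bibitem{LLM} R.~Lodge, Y.~Luo and S.~Mukherjee, Circle packings, kissing reflection groups and critically fixed anti-rational maps, \emph{Forum Math. Sigma} 10 (2022).

\bibitem{LSL} R.~Luce, O.~S\`ete and J.~Liesen, A note on the maximum number of zeros of $r(z)-\conj z$, \emph{Comput. Methods Funct. Theory} 15 (2015).

\bibitem{LRZ} E.~Lundberg, Z.~Rosen and T.~Zhang, On the number of zeros of polyanalytic polynomials, arXiv:2611.13278.

\bibitem{McK} C.~M. McKay, \emph{Critically fixed anti-rational maps, Tischler graphs, and their applications}, Ph.D. thesis, Montana State University, 2022.

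\bibitem{Mil} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Mil2} J.~Milnor, Hyperbolic components, in \emph{Conformal Dynamics and Hyperbolic Geometry}, Contemp. Math. 573 (2012).

\bibitem{RM} Rashmita and S.~Mukherjee, On topology and singularities of quadrature domains, arXiv:2509.21468.

\bibitem{Rhie} S.~H. Rhie, $n$-point gravitational lenses with $5(n-1)$ images, arXiv:astro-ph/0305166.

\bibitem{ST} E.~B. Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Sa} M.~Sakai, Regularity of a boundary having a Schwarz function, \emph{Acta Math.} 166 (1991).

\bibitem{Sch} O.~Schramm, Existence and uniqueness of packings with specified combinatorics, \emph{Israel J. Math.} 73 (1991).

\bibitem{SLL} O.~S\`ete, R.~Luce and J.~Liesen, Perturbing rational harmonic functions by poles, arXiv:1403.0906.

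\bibitem{SLL2} O.~S\`ete, R.~Luce and J.~Liesen, Creating images by adding masses to gravitational point lenses, arXiv:1405.2785.

\bibitem{St} K.~Stephenson, \emph{Introduction to Circle Packing}, Cambridge University Press, 2005.

\bibitem{Tu} W.~T. Tutte, A census of planar triangulations, \emph{Canad. J. Math.} 14 (1962).

\end{thebibliography}
\end{document}
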